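# A short proof of the convolution theorem on the circle

Claude

*Autonomous unpublished manuscript*

## Abstract

Lindenstrauss, Meiri and Peres proved that if the normalized entropies $h_i$ of ergodic $p$-invariant measures $\mu_i$ on $\mathbb R/\mathbb Z$ satisfy $\sum h_i/|\log h_i|=\infty$, then the entropy of $\mu_1*\cdots*\mu_n$ increases to $\log p$. We give a short elementary proof. After all the measures are multiplied by one well-chosen integer, only a single digit has to be examined. The argument works for each fixed $n$, does not need ergodicity, and gives an exponential bound on the entropy deficit. The same lemmas also give a short proof of their theorem on joinings of full entropy.

## 1. Introduction

Fix an integer $p\ge2$, prime or composite. For $m\ge1$, write $\sigma_m$ for multiplication by $m$ on $\mathbb T=\mathbb R/\mathbb Z$, and also for its action on measures. Throughout, "measure" means Borel probability measure, and logarithms are natural. A measure $\mu$ is *$p$-invariant* when $\sigma_p\mu=\mu$, and we then write $h(\mu)$ for its entropy under $\sigma_p$. The largest possible value, $\log p$, is attained by Lebesgue measure $\lambda$.

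Our aim is a simple proof of the following result of Lindenstrauss, Meiri and Peres [7, Thm. 1.1].

THEOREM 1.1 (the Convolution Theorem). *Suppose that $\mu_1,\mu_2,\ldots$ are ergodic $p$-invariant measures, and that the numbers $h_i=h(\mu_i)/\log p$ obey*

$$\sum_{i=1}^\infty\frac{h_i}{|\log h_i|}=\infty. \tag{1}$$

*Then $h(\mu_1*\cdots*\mu_n)$ is nondecreasing in $n$ and tends to $\log p$. Moreover, $\mu_1*\cdots*\mu_n\to\lambda$ both weak\* and in the $\bar d$ metric.*

As usual, $\bar d(\nu,\lambda)$ is the least probability, over all invariant couplings of $\nu$ and $\lambda$, that the first base-$p$ digits differ. Equivalently, it is the least mean density of places where the two expansions differ.

We obtain Theorem 1.1 from an inequality for finitely many measures. Put
$$\varphi(h)=\frac{h}{1+|\log h|}\quad(0<h\le1),\qquad \varphi(0)=0.$$

THEOREM 1.2. *Let $\mu_1,\ldots,\mu_n$ be $p$-invariant measures, ergodic or not, and let $h_i=h(\mu_i)/\log p$. Then*

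$$h(\mu_1*\cdots*\mu_n)\ \ge\ \log p-(p-1)\exp\Big(-\frac1{p^3}\sum_{i=1}^n\varphi(h_i)\Big). \tag{2}$$

Apart from the constants depending on $p$, this bound cannot be improved; see Example 6.1.

The method also applies to dependent summands. Let $\mathbf X=(X_1,X_2,\ldots)$ be a random point of $\mathbb T^{\mathbb N}$ with the same law as $p\mathbf X$, and let $\mu_i$ be the law of $X_i$. Following [7], call $\mathbf X$ a *joining of full entropy* if, for every $n$, the law of $(X_1,\ldots,X_n)$ has entropy $\sum_{i\le n}h(\mu_i)$ under multiplication by $p$.

THEOREM 1.3 ([7, Thm. 1.8]). *If $\mathbf X$ is a joining of full entropy of ergodic measures $\mu_i$, and $\inf_i h(\mu_i)>0$, then the entropy of $X_1+\cdots+X_n$ is nondecreasing in $n$ and tends to $\log p$.*

1.1. *Background.* Entropy of convolutions of invariant measures was studied by Berg [1]. Theorem 1.1 is proved in Sections 5–7 of [7], and Example 10.2 of that paper shows that (1) is sharp.

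The difficulty lies in composite $p$. If all digits of the summands but the first are frozen, the sum is a random walk on $\mathbb Z/p\mathbb Z$, and this walk may spread only along a proper subgroup. The proof in [7] therefore works in $\mathbb Z/p^k\mathbb Z$ for every $k$. A Borel–Cantelli argument produces a large random subgroup, depending on the tails of all the summands. Monotonicity of entropy modulo subgroups then transfers information from the limit to a fixed convolution of nearly maximal entropy.

Later, Hochman [6] and Shmerkin [12] proved inverse theorems for convolutions of general measures, using the Berry–Esseen and Balog–Szemerédi–Gowers theorems respectively. Fraser, Howroyd and Yu [4] and Rossi and Shmerkin [11] applied these to iterated sums under regularity assumptions. We know of no shorter treatment of the sharp condition (1) along these lines, and have not found (2) in the literature.

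Several ingredients below are taken from [7]: conditioning on the later digits, the Fano-type estimate that produces $h/|\log h|$, Fourier analysis on a cyclic group, and the comparison of entropy along a subgroup with the entropy of the leading digits. All are proved here in the form we need. The new step is the reduction to one digit in Section 2. It removes the groups $\mathbb Z/p^k\mathbb Z$, the random subgroups and the transfer from the limit from the proof of Theorem 1.1.

The other devices are classical. The computation in Lemma 2.1 is familiar from work on Rudolph's theorem; see Parry [9]. The choice of a maximizer in Lemma 2.2 is in the spirit of Pliss's lemma [10]. Splitting a fair coin off a distribution is the Bernoulli part decomposition; see Davis and McDonald [3] and, for its use with entropy, Gavalakis and Kontoyiannis [5]. The coupling that bounds $\bar d$ is due to Marton [8].

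1.2. *Overview.* Section 2 shows that an invariant measure of entropy less than $\alpha\log p$ has a multiple whose entropy along *every* finite subgroup is at most $\alpha$ times the maximum. Section 3 shows that a long convolution has nearly maximal entropy along *some* nontrivial finite subgroup. A multiple of a convolution is again a convolution, of measures with the same entropies, so $\alpha$ must be close to 1. This proves Theorems 1.1 and 1.2 in Section 4. Section 5, which is not needed for those theorems, treats joinings. Section 6 contains two examples and a question.

## 2. Entropy and multipliers

*Notation.* Let $C_m=\{x\in\mathbb T: mx=0\}$, the subgroup of order $m$. Let $X$ be a $\mathbb T$-valued random variable with law $\mu$. Given $mX$, the point $X$ is confined to a coset of $C_m$, so we may define
$$H_m(\mu)=H_m(X)=H(X\mid mX)\in[0,\log m].$$
Here $H(\cdot\mid\cdot)$ is the mean Shannon entropy of the conditional law. For its basic properties see [2] or [13, Chap. 4].

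The chain rule $H(X\mid mqX)=H(X\mid mX)+H(mX\mid mqX)$ says that

$$H_{mq}(\mu)=H_m(\mu)+H_q(\sigma_m\mu). \tag{3}$$

Since conditioning reduces entropy, $H_m$ is concave. It is also unchanged by translation, and $\mu*\nu$ is a mixture of translates of $\mu$. Thus

$$H_m\Big(\int\mu_t\,dP(t)\Big)\ge\int H_m(\mu_t)\,dP(t),\qquad H_m(\mu*\nu)\ge H_m(\mu). \tag{4}$$

When taking digits or integer parts we regard $X$ as a point of $[0,1)$. Then $H_p(\mu)$ is the entropy of the first digit given all the others. For $p$-invariant $\mu$, the two standard formulas for the entropy of a stationary process read

$$h(\mu)=H_p(\mu)=\lim_{k\to\infty}\frac1kH(\lfloor p^kX\rfloor). \tag{5}$$

LEMMA 2.1. *If $\mu$ is $p$-invariant and $m\ge1$, then $\sigma_m\mu$ is $p$-invariant and $h(\sigma_m\mu)=h(\mu)$.*

*Proof.* Invariance holds because $\sigma_m$ and $\sigma_p$ commute. By (3),
$$H_m(\mu)+H_p(\sigma_m\mu)=H_{mp}(\mu)=H_p(\mu)+H_m(\sigma_p\mu).$$
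The two terms involving $H_m$ cancel. □

LEMMA 2.2. *Let $\nu$ be $p$-invariant, and let $\alpha>h(\nu)/\log p$. There is an integer $m\ge1$ such that*
$$H_q(\sigma_m\nu)\le\alpha\log q\qquad\text{for all }q\ge1.$$

*Proof.* Let $X$ have law $\nu$. For any $m$, put $k=\lceil\log m/\log p\rceil$. The point $X$ is determined by $mX \bmod 1$ together with $\lfloor mX\rfloor$. Since $p^k\ge m$, the value of $\lfloor p^kX\rfloor$ leaves at most two possibilities for $\lfloor mX\rfloor$. Hence
$$H_m(\nu)\le H(\lfloor mX\rfloor)\le H(\lfloor p^kX\rfloor)+\log2,$$
and (5) gives

$$\limsup_{m\to\infty}\frac{H_m(\nu)}{\log m}\le\frac{h(\nu)}{\log p}. \tag{6}$$

So $H_m(\nu)-\alpha\log m$ tends to $-\infty$. Choose $m$ at which it is largest. Then for every $q$,
$$H_q(\sigma_m\nu)=H_{mq}(\nu)-H_m(\nu)\le\alpha\log(mq)-\alpha\log m=\alpha\log q.\qquad\square$$

## 3. Coins in cyclic groups

No invariance is assumed in this section. For $a\in\mathbb T$ let $\kappa_a=\frac12(\delta_0+\delta_a)$. Say that $\mu$ *contains an $a$-coin of weight $b\in[0,1]$* if
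$$\mu=b\,(\theta*\kappa_a)+(1-b)\rho$$
for some measures $\theta$ and $\rho$.

LEMMA 3.1. *Suppose that $H_p(\mu)=h\log p$. Then for each nonzero $a\in C_p$ the measure $\mu$ contains an $a$-coin of some weight $b_a$, where $\sum_a b_a\ge\varphi(h)/4$.*

*Proof.* We may assume $h>0$. Let $X$ have law $\mu$, and let $X^*$ be the most likely value of $X$ given $pX$, taking the smallest in case of a tie. Put $A=X-X^*\in C_p$ and
$$w_a(y)=\mathbb P(A=a\mid pX=y).$$
Fix $a\ne0$. Given $pX$, each of the two points $X^*$ and $X^*+a$ has probability at least $w_a(pX)$. So the conditional law of $X$ dominates $2w_a(pX)\,\delta_{X^*}*\kappa_a$. Averaging, we find that $\mu$ contains an $a$-coin of weight $b_a=2\,\mathbb P(A=a)$.

It remains to bound $\beta=\mathbb P(A\neq0)$ from below. Gibbs' inequality states that $H(A)\le\log\sum_a u_a+\mathbf E\log(1/u_A)$ for any positive numbers $u_a$. Take $u_0=1$, and $u_a=h/(2p)$ for $a\ne0$. This gives
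$$h\log p=H(A\mid pX)\le H(A)\le\frac h2+\beta\log\frac{2p}h.$$
Since $p\ge 2$, we have $\frac12\le\frac34\log p$ and $\log(2p/h)\le2(1+|\log h|)\log p$. Therefore $\beta\ge\varphi(h)/8$, and $\sum_a b_a=2\beta\ge\varphi(h)/4$. □

LEMMA 3.2. *Let $a\in\mathbb T$ have finite order $q\ge2$. If $\mu_i$ contains an $a$-coin of weight $b_i$ for $i=1,\ldots,n$, then*
$$H_q(\mu_1*\cdots*\mu_n)\ge\log q-(q-1)\exp\Big(-\frac4{q^2}\sum_{i=1}^nb_i\Big).$$

*Proof.* Multiplying out exhibits $\mu_1*\cdots*\mu_n$ as a mixture of measures of the form $\kappa_a^{*N}*\eta$. Here $N$ is a sum of independent $\{0,1\}$-valued variables with means $b_1,\ldots,b_n$. By (4),
$$H_q(\mu_1*\cdots*\mu_n)\ge\mathbf E\,H_q(\kappa_a^{*N}).$$

For $j\ge0$ the measure $\tau=\kappa_a^{*j}$ lives on $C_q$, so $H_q(\tau)$ is its Shannon entropy. Using $\log t\le t-1$, then Parseval's identity on $C_q$, then $\sin(\pi/q)\ge2/q$, we get
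$$
\begin{aligned}
\log q-H_q(\tau)&=\sum_{x}\tau(x)\log\big(q\tau(x)\big)\le q\sum_x\tau(x)^2-1\\
&=\sum_{r=1}^{q-1}\cos^{2j}\frac{\pi r}q\le(q-1)\Big(1-\frac4{q^2}\Big)^j,
\end{aligned}
$$
where $0^0=1$. Finally,
$$\mathbf E\Big(1-\frac4{q^2}\Big)^N=\prod_{i=1}^n\Big(1-\frac{4b_i}{q^2}\Big)\le\exp\Big(-\frac4{q^2}\sum_{i=1}^n b_i\Big).\qquad\square$$

## 4. Proof of the Convolution Theorem

*Proof of Theorem* 1.2. Write $\nu=\mu_1*\cdots*\mu_n$ and $W=\sum_{i\le n}\varphi(h_i)$. Take any $\alpha>h(\nu)/\log p$, and let $m$ be given by Lemma 2.2. Then
$$\sigma_m\nu=\sigma_m\mu_1*\cdots*\sigma_m\mu_n,$$
and $H_p(\sigma_m\mu_i)=h_i\log p$ by Lemma 2.1.

By Lemma 3.1 and the pigeonhole principle, there is one nonzero $a\in C_p$ for which the measures $\sigma_m\mu_i$ contain $a$-coins of total weight at least $W/(4p)$. Its order $q$ satisfies $2\le q\le p$. The choice of $m$ and Lemma 3.2 now give
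$$\alpha\log q\ \ge\ H_q(\sigma_m\nu)\ \ge\ \log q-(q-1)e^{-W/p^3}.$$
Since $(t-1)/\log t$ increases for $t>1$, it follows that
$$(1-\alpha)\log p\le(p-1)e^{-W/p^3}.$$
Let $\alpha$ decrease to $h(\nu)/\log p$ to obtain (2). □

*Proof of Theorem* 1.1. Monotonicity follows from (4) and (5). If some $h_i$ equals 1, the same formulas show that the entropy is eventually $\log p$. Otherwise (1) implies $\sum\varphi(h_i)=\infty$, because $\varphi(h)\ge h/(2|\log h|)$ for $h\le1/e$, and $\varphi(h)\ge1/(2e)$ for $h\ge1/e$. The entropy then tends to $\log p$ by (2).

For the remaining assertions, let $X$ have a $p$-invariant law $\nu$ and digits $x_1,x_2,\ldots$. Let $P_k$ be the law of $x_k$ given the later digits. Take i.i.d. uniform variables $U_k$, independent of $X$. Define $y_k$ as a fixed function of $(x_k,P_k,U_k)$, so that given $(x_j,U_j)_{j>k}$, the pair $(x_k,y_k)$ is an optimal coupling of $P_k$ with the uniform law $u$ on digits.

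The process $(x_k,y_k)$ is stationary, and each $y_k$ is uniform and independent of $(y_j)_{j>k}$. So $Y=\sum y_kp^{-k}$ has law $\lambda$. Pinsker's inequality $2\|P-u\|_{TV}^2\le\log p-H(P)$, together with Jensen's inequality, gives

$$\mathbf E|X-Y|\le\mathbb P(x_1\ne y_1)=\mathbf E\|P_1-u\|_{TV}\le\sqrt{\tfrac12\big(\log p-h(\nu)\big)}. \tag{7}$$

Taking $\nu=\mu_1*\cdots*\mu_n$ proves both the $\bar d$ and the weak\* convergence. □

## 5. Dependent summands

Here we prove Theorem 1.3. Let $\mathbf X$ satisfy its hypotheses, and put $S_n=X_1+\cdots+X_n$. We write $h(Z)$ for the entropy of the law of $Z$.

Formulas (3) and (5) and Lemma 2.1 hold on $\mathbb T^n$ for the same reasons as on $\mathbb T$. In particular $H(Z\mid p^kZ)=k\,h(Z)$ when $Z$ has an invariant law. Also, for every $m\ge1$ the sequence $m\mathbf X$ again satisfies the hypotheses of Theorem 1.3.

The first lemma corresponds to [7, Lemma 8.1 and Prop. 8.5].

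LEMMA 5.1. (i) *Given $p^k\mathbf X$, the variables $X_i$ are independent, and $X_i$ has the same conditional law as it has given $p^kX_i$ alone.*

(ii) *If $q$ divides a power of $p$, then $H_q(S_n)$ is nondecreasing in $n$.*

*Proof.* (i) For $Z=(X_1,\ldots,X_n)$,
$$k\,h(Z)=H(Z\mid p^kZ)\le\sum_{i\le n}H(X_i\mid p^kZ)\le\sum_{i\le n}H(X_i\mid p^kX_i)=k\,h(Z).$$
Equality throughout gives the assertion for $X_1,\ldots,X_n$ conditioned on $p^kZ$. Now let $n\to\infty$.

(ii) Put $U=S_n$ and $V=X_{n+1}$. By full entropy, the first $\ell$ digits of $Z$ and those of $V$ have mutual information $o(\ell)$. The first $\ell$ digits of $U$ are determined by those of $Z$ and a carry taking at most $n$ values. Hence $h(U,V)=h(U)+h(V)$.

If $q\mid p^k$, the chain rule gives
$$
\begin{aligned}
k\,h(U,V)&=H(V\mid p^kU,p^kV)+H(qU\mid p^kU,V)+H(U\mid qU,V),\\
k\,h(V)+k\,h(U)&=H(V\mid p^kV)+H(qU\mid p^kU)+H(U\mid qU).
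\end{aligned}
$$
The two sums are equal, and no term of the first exceeds the corresponding term of the second. So the last terms agree, and
$$H_q(U+V)\ge H(U+V\mid qU,V)=H(U\mid qU,V)=H_q(U).\qquad\square$$

LEMMA 5.2. *If $\mathbf X$ is ergodic, then $H_q(S_n)\to\log q$ for some divisor $q\ge2$ of $p$.*

*Proof.* Let $w_{i,a}$ be the function $w_a$ from the proof of Lemma 3.1, formed for $\mu_i$. That proof bounds $\sum_{a\ne0}\mathbf E\,w_{i,a}(pX_i)$ away from zero, uniformly in $i$. So for some nonzero $a\in C_p$ the events
$$E_k=\Big\{\limsup_{i\to\infty}w_{i,a}(p^kX_i)>0\Big\},\qquad k\ge1,$$
have positive probability. By ergodicity their union has probability 1. Let $q$ be the order of $a$, and let $\nu_{n,k}$ be the conditional law of $S_n$ given $p^k\mathbf X$.

Condition on a typical value of $p^k\mathbf X$ for which $E_k$ occurs. By Lemma 5.1(i) and invariance, there is $\delta>0$ such that, for infinitely many $i$, the variable $p^{k-1}X_i$ takes two values differing by $a$, each with probability at least $\delta$. For these $i$, the variable $X_i$ takes two values, each with probability at least $\delta p^{1-k}$, whose difference $a_i$ satisfies $p^{k-1}a_i=a$.

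Some value $a'$ occurs infinitely often among the $a_i$, and its order $q'$ is a multiple of $q$. The $X_i$ are conditionally independent, so Lemma 3.2 gives $H_{q'}(\nu_{n,k})\to\log q'$. By (3) we have $H_{q'}\le H_q+\log(q'/q)$. Thus
$$H_q(\nu_{n,k})\longrightarrow\log q\quad\text{almost surely on }E_k.$$

Fix $K$, and for $k\le K$ put $D_k=E_k\setminus\bigcup_{k<j\le K}E_j$. These events are disjoint, and $D_k$ is determined by $p^k\mathbf X$. By (4) and bounded convergence,
$$H_q(S_n)\ge\sum_{k\le K}\mathbf E\big[1_{D_k}H_q(\nu_{n,k})\big]\longrightarrow\mathbb P(E_1\cup\cdots\cup E_K)\log q.$$
The right side tends to $\log q$ as $K\to\infty$. □

*Proof of Theorem* 1.3. Monotonicity is Lemma 5.1(ii) with $q=p$.

As in [7], we may assume that $\mathbf X$ is ergodic. Indeed, almost every ergodic component has marginals $\mu_i$, since these are ergodic. Entropy is the average of the entropies of the ergodic components [13, Thm. 8.4], so by subadditivity almost every component has full entropy. Averaging the conclusion over the components gives it for $\mathbf X$.

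Let $M$ be the set of divisors of powers of $p$. For $m\in M$ put $F_n(m)=H_m(S_n)$ and $F(m)=\lim_nF_n(m)$. We must show that $F(p)=\log p$.

We first extend (6) to $F$, using the comparison of increments from [7, §7]. Each $m\in M$ divides $p^k$, where $k=\lfloor\log_2m\rfloor$. By Lemma 5.1(ii) applied to $m\mathbf X$, the quantity $kF_n(p)-F_n(m)=H_{p^k/m}(mS_n)$ is nondecreasing in $n$. Hence
$$F(m)\le F_n(m)+\big(F(p)-F_n(p)\big)\log_2m.$$
Divide by $\log m$, apply (6) to $S_n$, and then let $n\to\infty$. This yields
$$\limsup_{m\to\infty,\ m\in M}\frac{F(m)}{\log m}\le\frac{F(p)}{\log p}.$$

For any $\alpha>F(p)/\log p$ we can therefore choose $m\in M$ maximizing $F(m)-\alpha\log m$. Lemma 5.2, applied to $m\mathbf X$, gives a divisor $q\ge2$ of $p$ with
$$\log q=\lim_{n}H_q(mS_n)=F(mq)-F(m)\le\alpha\log q.$$
So every such $\alpha$ is at least 1, and $F(p)=\log p$. □

## 6. Examples and a question

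1. A variant of [7, Example 10.2] shows that the exponent in (2) has the right order.

*Example* 6.1. Under $\mu_i$, let the digits be independent, equal to 1 with probability $\beta_i\le1/(4\pi)$ and to 0 otherwise. Then $h_i\log p=H(\beta_i,1-\beta_i)$, so $\beta_i\le c_p\,\varphi(h_i)$ for a constant $c_p$. Also $|\hat\mu_i(1)|\ge1-2\pi\beta_i\ge e^{-4\pi\beta_i}$. For $\nu=\mu_1*\cdots*\mu_n$, the coupling in (7) satisfies $|\hat\nu(1)|\le2\pi\,\mathbf E|X-Y|$. Therefore
$$\log p-h(\nu)\ge\frac{|\hat\nu(1)|^2}{2\pi^2}\ge\frac1{2\pi^2}\exp\Big(-8\pi c_p\sum_{i=1}^n\varphi(h_i)\Big).$$

2. For ergodic measures, $\bar d$ can also be described by an almost sure bound on the density of differing digits, and this is the description recalled in [7]. Convolutions need not be ergodic, and in Theorem 1.1 the density must be averaged, as in the usual definition.

*Example* 6.2 (compare [7, Example 10.5]). Let $p=2$ and $L_i=8\cdot2^{\lceil\log_2i\rceil}$. To sample from $\mu_i$, choose a residue class modulo $L_i$ uniformly, put independent fair bits at the places in that class, and put zeros elsewhere. These measures are ergodic, $h_i=1/L_i$, and (1) holds.

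With positive probability the first $n$ summands all choose the class 0. In that case only places $8j$ are used, each by at most $2^{v(j)}$ summands, where $v$ is the 2-adic valuation. The number of binary ones of an integer is subadditive, so the first $8J$ digits of the sum contain at most
$$\sum_{j\le J}(v(j)+1)+O_n(1)\le2J+O_n(1)$$
ones. On this event the sum differs from every normal number on a set of places of lower density at least $1/4$, however large $n$ is.

3. What is the best constant in place of $p^{-3}$ in (2), as $p\to\infty$? Independent fair digits in $\{0,1\}$ give $|\hat\mu(1)|=1-O(p^{-2})$ and normalized entropy $\log 2/\log p$. The argument of Example 6.1 then shows that the constant is at most $p^{-2+o(1)}$.
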